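\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\Reg}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title{Random matching in 2D with exponent 2 for the Gaussian density:\\ the expansion up to a vanishing error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average cost of the quadratic matching between two samples of $N$ standard Gaussian points in the plane is known to be asymptotic to $\frac12(\log N)^2$. We prove that it equals
$$\tfrac12L^2+\kappa L+3\log\log N+c+O\big((\log N)^{-1/20}\big),\qquad L=\log(N/\log N),$$
where $\kappa$ and $c$ are constants. We express $\kappa$ explicitly through the constant term of the uniform problem on the square. The analogous expansion holds for the semidiscrete problem.
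\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the lower order terms of the Random Euclidean Matching problem with exponent 2 for Gaussian points in the plane.

Let $X_1,\dots,X_N,Y_1,\dots,Y_N$ be independent points with density $\rho$. The average semidiscrete and bipartite costs are
$$
\C_1(N):=N\,\E\Big[W_2^2\Big(\frac1N\sum_{i=1}^N\delta_{X_i},\rho\Big)\Big],\qquad
\C_2(N):=\E\Big[\min_\pi\sum_{i=1}^N|X_i-Y_{\pi_i}|^2\Big],
$$
where $\pi$ runs over permutations. We write $\C_a$, with $a\in\{1,2\}$, for the standard Gaussian density, and $\C_a^\square$ for the uniform density on $[0,1]^2$.

On the square the costs are of order $\log N$ \cite{AKT}. Caracciolo, Lucibello, Parisi and Sicuro \cite{CLPS} predicted the coefficient $a/(4\pi)$, and Ambrosio, Stra and Trevisan \cite{AST} proved it. Other bounded domains and densities were treated in \cite{BC,AGT}. The remainder was estimated in \cite{AG,GHO}, and its dependence on the domain was predicted in \cite{BCCDSS}. Recently Xu \cite{Xu} determined the cost up to a vanishing error for smooth positive densities on compact surfaces. For the square his result says that there are constants $\beta_1,\beta_2\in\R$ and $\delta>0$ such that
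\begin{equation}\label{square}
\C_a^\square(N)=\frac a{4\pi}\log N+\beta_a+aH_\square+O(N^{-\delta}).
\end{equation}
Here $H_\square:=\lim_{t\to0}\big(\sum_je^{-t\lambda_j}/\lambda_j+\frac1{4\pi}\log t\big)$, and the $\lambda_j$ are the positive Neumann eigenvalues of the square.

For the Gaussian density, Ledoux \cite{Le} and Talagrand \cite{Ta} found the order $(\log N)^2$, and Caglioti and Pieroni \cite{CP} proved
\begin{equation}\label{old}
\C_a(N)=\frac a4(\log N)^2+o\big((\log N)^2\big).
\end{equation}
Caglioti, Goldman, Pieroni and Trevisan \cite{CGPT} extended this first order result to a class of radial densities. To our knowledge no further term was known.

\subsection{Main results}

Put $L:=\log(N/\log N)$ and let $\gamma$ be Euler's constant. In Theorem \ref{main} we prove that there are constants $c_1,c_2$ such that
$$
\C_a(N)=\frac a4L^2+\kappa_aL+\frac{3a}2\log\log N+c_a+O\big((\log N)^{-1/20}\big),
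$$
where
\begin{equation}\label{kappa}
\kappa_a:=2\pi\beta_a+\frac a2(1-\gamma-\log\pi).
\end{equation}
For the bipartite problem this reads
\begin{align*}
\C_2(N)={}&\tfrac12(\log N)^2-\log N\log\log N+\kappa_2\log N\\
&+\tfrac12(\log\log N)^2+(3-\kappa_2)\log\log N+c_2+o(1).
\end{align*}
Thus the Gaussian cost is determined with the same additive precision $o(1)$ as in the compact case. Like $\beta_a$, the constant $c_a$ is obtained as a limit, and we have no closed form for it. The exponent $1/20$ is not optimized.

The proof of \eqref{old} separates a local and a global cost by the triangle inequality, whose cross term is too large for our purpose. We show instead that the two squared costs add up, with a negligible error. The global one is computed from Mehler's formula. The local one splits into small squares, where \eqref{square} applies, and a layer at the edge of the sample. This layer has no counterpart for densities bounded from below. In it the density changes by a constant factor between neighbouring points, and the problem does not linearize. We prove that, with a suitable choice of the layer, its cost is almost the same for all $N$ such that $\log N$ lies in a given interval $[\tau/4,\tau]$. The remainder of the expansion is then a Cauchy sequence.

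Several ideas come from earlier work. The additivity rests on a quasi-orthogonality computation as in \cite{GHO}. Xu \cite{Xu} uses such an additivity on compact domains, with heat smoothing in place of our cell averages, and then subdivides the local cost. We also use his averaging identity, which turns the bipartite problem into a weighted semidiscrete one. Lower bounds through transport to the boundary are as in \cite{AGT,CP}, and a comparison of boundary conditions in dimension $d\ge3$ is in \cite{HGT}. Polar decompositions, and the position $N\rho(x)\approx|x|^2$ of the edge, appear in \cite{CGPT}.

Section \ref{sec:useful} collects the tools. Section \ref{sec:models} studies two model densities, Section \ref{sec:gauss} treats the Gaussian density, and the Appendix derives \eqref{square} from our estimates, for completeness.

We do not discuss other dimensions or exponents. For these see \cite{BF} for the Gaussian density on the line, \cite{CGPT} for the rates in dimension $d\ge2$, and \cite{AGGT} for the leading constants on the two-dimensional torus.

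\section{Useful results and notations}\label{sec:useful}

A density and the corresponding measure share the same symbol, and $\rho_Q$ is $\rho$ conditioned on $Q$. The constants in $\lesssim$ and $O(\cdot)$ are absolute.

We use $W_2$ for finite measures of equal mass. Its square is subadditive and homogeneous of degree one. Given a compact set $\Lambda$ and a closed set $\Gamma\subset\partial\Lambda$, called the reservoir, we define $Wb_2^2(\mu,\lambda)$ as in \cite{FG}: it is the minimum of $\int|x-y|^2d\pi$ over the measures on $\Lambda\times\Lambda$ whose marginals agree with $\mu$ and $\lambda$ outside $\Gamma$.

Suppose that a convex set is divided into blocks $\Lambda$, with $\mu(\Lambda)=\lambda(\Lambda)$ and $(\mu+\lambda)(\partial\Lambda)=0$, and that the reservoir of each block contains its relative boundary. Then
\begin{equation}\label{sandwich}
\sum_\Lambda Wb_2^2(\mu|_\Lambda,\lambda|_\Lambda)\le W_2^2(\mu,\lambda)\le\sum_\Lambda W_2^2(\mu|_\Lambda,\lambda|_\Lambda).
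\end{equation}
For the first inequality, cut each transport segment joining two different blocks where it first leaves one and last enters the other.

For a signed measure $\sigma$ of total mass zero, put
$$\|\sigma\|_\lambda:=\sup\Big\{\int g\,d\sigma:\ \int|\nabla g|^2d\lambda\le1\Big\}.$$
The Benamou--Brenier formula gives the following bound.

\begin{lemma}[\cite{Pe}; \cite{AG}, Corollary 4.4]\label{peyre}
Let $\lambda$ be a positive density on a convex domain. If $\alpha,\alpha'$ have the same mass and $\alpha\ge\lambda/2$, then $W_2^2(\alpha,\alpha')\le8\|\alpha-\alpha'\|_\lambda^2$.
\end{lemma}

A \emph{weighted sample} of size $N$ from $\rho$ is a measure $\mu=\sum_{i=1}^Nm_i\delta_{X_i}$, where the $X_i$ are independent with law $\rho$. If $a=1$, all the $m_i$ equal $1$. If $a=2$, the vector $(m_i)$ is independent of the points and uniform on $\{m_i\ge0,\ \sum m_i=N\}$.

\begin{theorem}[\cite{Xu}, Theorem 2]\label{averaging}
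Let $\rho$ have finite second moment, let $Y_1,\dots,Y_N$ be independent with law $\rho$, and let $(m_i)$ be uniform on the simplex above. For all $x_1,\dots,x_N$,
$$\E\min_\pi\sum_i|x_i-Y_{\pi_i}|^2=\E\,W_2^2\Big(\sum_im_i\delta_{x_i},N\rho\Big).$$
\end{theorem}

Hence for both values of $a$ the average cost is $\E W_2^2(\mu,N\rho)$. In particular, by \cite{AKT} and convexity, this quantity is $O(\log(2+N))$ on the unit square.

We need two properties of weighted samples. First,
\begin{equation}\label{variance}
\E\Big(\int g\,d(\mu-N\rho)\Big)^2=N\,\E[m_1^2]\operatorname{Var}_\rho(g),\qquad a-\frac2N\le\E[m_1^2]\le a.
\end{equation}
Second, given that $k$ points fall in $\Lambda$, the measure $\mu|_\Lambda$ is a weighted sample of size $k$ from $\rho_\Lambda$, multiplied by an independent factor of mean one. For $a=2$ this follows by writing the weights as normalized independent exponential variables. By homogeneity the factor does not affect expected costs, and we use this fact without further mention.

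Throughout, $\tau$ is a large integer and
$$h:=\tau^{-24},\qquad\omega:=\lceil\tau^{1/20}\rceil,\qquad D:=\lceil100\log\tau\rceil.$$
Given a partition into cells $Q$, we set
$$\bar\mu:=\sum_Q\mu(Q)\rho_Q .$$
This is the conditional expectation of $\mu$ given the weights and the cell of each point. We call the partition \emph{admissible} for the sample size $N$ if $\log N\le\tau$ and $N\rho(Q)\ge\tau^{60}$ for every cell. In that case there are at most $N$ cells, and Bernstein's inequality gives
\begin{equation}\label{regular}
\PP(\Reg^c)\le e^{-\tau^2},\qquad\Reg:=\{(1-h)N\rho\le\bar\mu\le(1+h)N\rho\}.
\end{equation}

\section{Two model densities}\label{sec:models}

We consider a rectangle $B=[0,w]\times[0,Y]$, with a probability density $\rho$ proportional to $e^{-\vartheta x_2}$, in two cases.
\begin{itemize}
\item[(S)] \emph{The square.} Here $w=Y=1$ and $\vartheta=0$. The cells are the squares of the grid of side $h$, and the reservoir is $\partial B$.
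\item[(E)] \emph{The edge.} Here $w=\omega^9$, $Y=\omega$ and $\vartheta=1$. The cells are the grid squares of side $h$ in $\{x_2\le D\}$ and the large rectangles $[j\omega,(j+1)\omega]\times[D,\omega]$. The reservoir consists of the bottom side and the two vertical sides.
\end{itemize}
The next theorem shows that the reservoir is of little help in transporting a sample to its own cell averages.

\begin{theorem}\label{boundary}
Let $\mu$ be a weighted sample of size $k$ from $\rho$, and let the partition be admissible for $k$. In case (E) assume also $\log k\le\omega$. Then
\begin{align*}
\text{(S)}\qquad&\E W_2^2(\mu,\bar\mu)\lesssim\tau,&&\E\big[W_2^2(\mu,\bar\mu)-Wb_2^2(\mu,\bar\mu)\big]\lesssim\tau^{-3},\\
\text{(E)}\qquad&\E W_2^2(\mu,\bar\mu)\lesssim\omega^{12},&&\E\big[W_2^2(\mu,\bar\mu)-Wb_2^2(\mu,\bar\mu)\big]\lesssim\omega^8.
\end{align*}
\end{theorem}

We will show that the Kantorovich potentials are small enough to be cut off near the reservoir. We start with a rough plan. Let $\pi_0$ be the sum of the optimal plans between $\mu|_Q$ and $\bar\mu|_Q$, let $\Xi_Q$ be their costs, and put $\Xi:=\sum_Q\Xi_Q$. Set $\mathcal E:=\tau$ in case (S) and $\mathcal E:=\omega^{12}$ in case (E).

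\begin{lemma}\label{rough}
We have $\E\Xi_Q\lesssim h^2\log k$ for a small square and $\E\Xi_Q\lesssim\omega^4$ for a large rectangle. Hence $\E\Xi\lesssim\mathcal E$. Moreover
\begin{equation}\label{diam}
\sum_Q\rho(Q)\operatorname{diam}(Q)^2\lesssim h^2,\qquad\text{and}\qquad\Xi\lesssim kh^2\ \text{ on }\Reg.
\end{equation}
\end{lemma}

\begin{proof}
On a square of side $r\le1$, the conditional law is an $O(r)$-Lipschitz image of the uniform law on $[0,1]^2$. The expected cost on that square is therefore $O(r^2\log k)$.

Split a large rectangle $Q$ into at most $\omega^2$ unit squares $q$. Moving $\mu|_Q$ to $\sum_q\mu(q)\rho_q$ has expected cost $O(\omega^3)$. The product measure $\rho_Q$ has Poincar\'e constant $O(\omega^2)$. By Lemma \ref{peyre}, moving $\sum_q\mu(q)\rho_q$ to $\mu(Q)\rho_Q$ costs at most a constant times
$$\omega^2\sum_q\frac{(\mu(q)-\mu(Q)\rho_Q(q))^2}{\mu(Q)\rho_Q(q)},$$
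whose expectation is $O(\omega^4)$ by \eqref{variance}.

Finally, \eqref{diam} holds because the large rectangles have total probability $O(e^{-D})$, and $e^{-D}\omega^2\le h^2$.
\end{proof}

Let $B_0:=[0,w]\times[0,1]$, so that $B_0=B$ in case (S). Let $\varphi,\psi$ be measurably chosen Lipschitz Kantorovich potentials:
$$\varphi(x)+\psi(y)\le|x-y|^2\ \text{ on }B\times B,\qquad\int\varphi\,d\mu+\int\psi\,d\bar\mu=W_2^2(\mu,\bar\mu).$$
We normalize them by $\int_{B_0}\psi\,dx=0$.

\begin{lemma}\label{potential}
We have
$$\E\Big[\one_\Reg\int_{B_0}\psi^2d\bar\mu\Big]\lesssim w\tau^{-16}\mathcal E,\qquad\E\Big[\one_\Reg\int_B\psi^2d\bar\mu\Big]\lesssim\mathcal E.$$
\end{lemma}

\begin{proof}
Along the optimal plan $\nabla\psi(y)=2(y-x)$, so $\int|\nabla\psi|^2d\bar\mu\le4\Xi$. For $f\in C^{1,1}(B)$, Taylor's formula along this plan gives
$$\Big|\int\nabla f\cdot\nabla\psi\,d\bar\mu-2\int f\,d(\bar\mu-\mu)\Big|\le\|\nabla^2f\|_\infty\,\Xi.$$
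On $\Reg$ we have $\Xi\lesssim h\sqrt{k\Xi}$ by \eqref{diam}. Also on $\Reg$, replacing $\bar\mu$ by $k\rho$ in the first integral changes it by $O(h\sqrt{k\Xi}\,\|\nabla f\|_\infty)$. Applying \eqref{variance} to $f$ minus its cell averages, and then \eqref{diam}, we get $\E(\int f\,d(\bar\mu-\mu))^2\lesssim kh^2\|\nabla f\|_\infty^2$. Therefore
\begin{equation}\label{harmonic}
\E\Big[\one_\Reg\Big(\int\nabla f\cdot\nabla\psi\,d\rho\Big)^2\Big]\lesssim\frac{h^2\mathcal E}k\big(\|\nabla f\|_\infty+\|\nabla^2f\|_\infty\big)^2.
\end{equation}

For integers $j,l\ge0$, not both zero, put $p:=\pi j/w$ and
$$\hat\psi_{jl}:=\int_{B_0}\psi(x)\cos(px_1)\cos(\pi lx_2)\,dx.$$
Take $f(x)=\cos(px_1)F(x_2)$, where $F'(0)=F'(Y)=0$ and
$$-F''+\vartheta F'+p^2F=G,\qquad G(z):=e^{\vartheta z}\cos(\pi lz)\one_{z<1}.$$
If $j\ge1$ there is a unique solution, and $p^2|F|\le e$ by the maximum principle. If $j=0$ there is a solution because $\int e^{-\vartheta z}G\,dz=0$. In both cases
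$$F'(z)=\int_z^Ye^{-\vartheta(z'-z)}(G-p^2F)(z')\,dz',$$
so $F'$ and $F''$ are bounded by absolute constants. Thus $\|\nabla f\|_\infty+\|\nabla^2f\|_\infty\lesssim w+p$.

Integration by parts gives $\int\nabla f\cdot\nabla\psi\,d\rho=\hat\psi_{jl}/\int_Be^{-\vartheta x_2}dx$, and the denominator is of order $w$. For the $O(w\tau^{16})$ modes with $j/w\le\tau^8$ and $l\le\tau^8$, estimate \eqref{harmonic} then yields
$$\frac k{w^2}\E[\one_\Reg\hat\psi_{jl}^2]\lesssim h^2\tau^{16}\mathcal E=\tau^{-32}\mathcal E.$$
On $\Reg$ the density of $\bar\mu$ in $B_0$ is of order $k/w$. By Parseval's identity, $\int_{B_0}\psi^2d\bar\mu$ is comparable to $kw^{-2}\sum\hat\psi_{jl}^2$. The remaining modes contribute $O(\tau^{-16}\int|\nabla\psi|^2d\bar\mu)$ to this expression. This proves the first bound.

In case (E) the second bound follows from the first by applying Hardy's inequality
$$\int_0^Yu^2e^{-z}dz\lesssim\int_0^1u^2dz+\int_0^Y(u')^2e^{-z}dz$$
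on vertical lines. In case (S) it is contained in the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
The bounds on $\E W_2^2$ follow from Lemma \ref{rough}. For the differences we may work on $\Reg$, by \eqref{regular}. Let $\pi_b$ be an optimal plan for $Wb_2(\mu,\bar\mu)$. Its cost is at most $\Xi$. Define a cut-off $\chi$ vanishing on the reservoir, and a function $\zeta$ constant on cells, by
\begin{align*}
\text{(S)}\qquad&\chi=\min\{1,\tau^4\operatorname{dist}(x,\partial B)\},&&\zeta=\tau^4,\\
\text{(E)}\qquad&\chi=\min\{1,\tau^4x_2,\omega^{-5}x_1,\omega^{-5}(w-x_1)\},&&\zeta=\tau^4\one_{B_0}+\omega^{-5}.
\end{align*}
We claim that, almost everywhere for $\pi_0$ and for $\pi_b$,
\begin{equation}\label{slope}
|\chi(x)-\chi(y)|\le|x-y|\min\{\zeta(x),\zeta(y)\}.
\end{equation}
This can only fail in case (E), for a pair with one point at height less than $\tau^{-4}$ and the other at height greater than $1$. The plan $\pi_0$ has no such pair.

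Suppose that such a pair $(x,y)$ lies in the support of $\pi_b$. Let $z\in B$ be within $1/100$ of the point of $[x,y]$ at height $1/2$. The vectors $x-z$ and $z-y$ have length at least $1/4$ and form an angle of at most $\pi/3$. The plan $\pi_b$ is optimal between its own marginals, so its support is monotone. If $(x',z)$ is in the support, then
$$(x'-z)\cdot(z-y)\ge(x-z)\cdot(z-y)\ge\tfrac18|z-y|.$$
Thus all the mass at these points $z$ travels at least $1/8$, and $\Xi\gtrsim k/w$. This contradicts \eqref{diam} and proves \eqref{slope}.

Now put
$$Z^2:=\int\zeta^2\psi^2d\bar\mu+\int\zeta(x)^2|x-y|^4d\pi_0.$$
Since $\varphi_+(x)\le|x-y|^2+|\psi(y)|$, integration against $\pi_0$ gives $\int\zeta^2\varphi_+^2d\mu\le2Z^2$.

We bound $I:=\int\chi\varphi\,d\mu+\int\chi\psi\,d\bar\mu$ from both sides. For all $x,y\in B$,
$$\chi(x)\varphi(x)+\chi(y)\psi(y)\le|x-y|^2+(\chi(x)-\chi(y))_+\varphi_+(x)+(\chi(y)-\chi(x))_+\psi_+(y).$$
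The second term on the right vanishes when $x$ is in the reservoir, and the third when $y$ is. Integrating against $\pi_b$, and using \eqref{slope} and the Cauchy--Schwarz inequality, we obtain
$$I\le Wb_2^2(\mu,\bar\mu)+3Z\sqrt\Xi.$$
In the other direction,
$$\varphi(x)+\psi(y)\le\chi(x)\varphi(x)+\chi(y)\psi(y)+(1-\chi(x))|x-y|^2+|\chi(x)-\chi(y)|\,|\psi(y)|.$$
Integrating this against $\pi_0$ and combining the two bounds gives
\begin{equation}\label{loss}
W_2^2(\mu,\bar\mu)-Wb_2^2(\mu,\bar\mu)\le4Z\sqrt\Xi+\int(1-\chi(x))|x-y|^2d\pi_0.
\end{equation}

Under $\pi_0$, the distance $|x-y|$ is $O(h)$ in small cells and $O(\omega)$ in large ones. By Lemma \ref{potential}, $\E[\one_\Reg Z^2]$ is therefore $O(\tau^{-8}\mathcal E)$ in case (S) and $O(\omega^{-8}\mathcal E)$ in case (E). So the first term on the right of \eqref{loss} contributes $O(\tau^{-3})$ and $O(\omega^8)$ respectively.

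The second term only involves cells meeting $\{\chi<1\}$. In case (S) their area is $O(\tau^{-4})$. In case (E) they are $O(\omega^4)$ large rectangles and small squares of total area $O(\omega^6)$. Lemma \ref{rough} again gives $O(\tau^{-3})$ and $O(\omega^8)$.
\end{proof}

\section{The Gaussian density}\label{sec:gauss}

Our main result concerns $\rho(x)=\frac1{2\pi}e^{-|x|^2/2}$.

\begin{theorem}\label{main}
Let $a\in\{1,2\}$, let $L=\log(N/\log N)$, and let $\kappa_a$ be given by \eqref{kappa}. There is $c_a\in\R$ such that, as $N\to\infty$,
$$\C_a(N)=\frac a4L^2+\kappa_aL+\frac{3a}2\log\log N+c_a+O\big((\log N)^{-1/20}\big).$$
\end{theorem}

We first construct the partition. Fix $\tau$, write $\ell:=\log N$, and assume
\begin{equation}\label{range}
\tau/4\le\ell\le\tau.
\end{equation}
The symbol $c(\tau)$ denotes a number that may change from line to line and depends only on $\tau$ and $a$, and \emph{not on $N$}. We write $s:=|x|^2/2$, so that $dx=ds\,d\theta$ in polar coordinates.

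Let $w:=\omega^9$, and define $J$, $s_0$ and $R$ by
$$J:=\lfloor4\pi\ell/w\rfloor,\qquad Ne^{-s_0}=Jw\tau^{300},\qquad R:=\sqrt{2s_0}.$$
Then
\begin{equation}\label{s0}
s_0=L-\log(4\pi\tau^{300})+O(w/\tau),\qquad Jw=2\pi R^2(1+O(w/\tau)).
\end{equation}
We say that a map $\Psi$ on a rectangle has \emph{scale} $r$ and \emph{distortion} $\varepsilon$ if $\nabla\Psi/r$ is within $O(\varepsilon)$ of a fixed orthogonal matrix. Such a map multiplies Euclidean distances by $r(1+O(\varepsilon))$. Hence it multiplies $W_2^2$ and $Wb_2^2$ by $r^2(1+O(\varepsilon))$.

\emph{The centre.} The disc $\{|x|<\tau^{-2}\}$ is one block and one cell.

\emph{The bulk.} Divide $\{\tau^{-2}<|x|<R\}$ into annuli of a common width $b\in[\tau^{-10},2\tau^{-10}]$. Cut the annulus of inner radius $r$ into $\lfloor2\pi r/b\rfloor$ equal sectors $\Lambda$, the bulk blocks. Consider the map from $[0,1]^2$ onto $\Lambda$ that is linear in the angle, monotone in the radius, and sends the uniform law to $\rho_\Lambda$. It has scale $b$ and distortion $\tau^{-8}$, because $b/r+bR\lesssim\tau^{-8}$. The cells of $\Lambda$ are the images of the cells of model (S).

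\emph{The edge.} Cut $\{|x|>R\}$ into $J$ equal sectors. Parametrize each of them by $z\in[0,w]\times[0,\infty)$ through
$$\theta=\theta_0+\frac{2\pi z_1}{Jw},\qquad s=s_0+z_2.$$
In these coordinates $N\rho$ is exactly $\tau^{300}e^{-z_2}dz$, which does not depend on $N$. On $[0,w]\times[0,\omega]$ the parametrization has scale $1/R$ and distortion $w/\tau$, by \eqref{s0}. The image of this rectangle is an edge block. The images of the small squares of model (E) are the \emph{collar cells}, and the images of $[j\omega,(j+1)\omega]\times[D,\infty)$ are the \emph{outer cells}.

Every cell satisfies $N\rho(Q)\ge\tau^{150}$, so the partition is admissible. Every bulk block satisfies $N\rho(\Lambda)\ge\tau^{270}$.

\subsection{Preliminary estimates}

The first two results of this subsection concern both the Gaussian density and the uniform density on the unit square. Let $P_t$ be the semigroup generated by $\mathcal L=\Delta-x\cdot\nabla$ in the first case, and by the Neumann Laplacian in the second. Let $k_t(x,y)$ be its kernel with respect to Lebesgue measure. Mehler's formula and the method of images give
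\begin{equation}\label{smoothing}
\|\nabla^jP_tu\|_\infty\lesssim t^{-j/2}e^{-t/2}\|u\|_\infty,\qquad j=1,2.
\end{equation}
For a partition we define $T:=\sum_Qt_Q$, where
\begin{equation}\label{tQ}
t_Q:=\rho(Q)\|\rho_Q-\rho\|_\rho^2=\int_0^\infty\Big(\int P_t\one_Q\,d\rho_Q-\rho(Q)\Big)dt.
\end{equation}
The following proposition takes the place of the triangle inequality.

\begin{proposition}\label{additive}
For a weighted sample $\mu$ of size $N$ and any admissible partition,
$$\big|\E W_2^2(\mu,N\rho)-\E W_2^2(\mu,\bar\mu)-aT\big|\lesssim\tau^{-20}\big(1+T+\E W_2^2(\mu,\bar\mu)\big).$$
\end{proposition}

\begin{proof}
Put $U:=\|\bar\mu-N\rho\|_{N\rho}^2$. Given the weights, $\bar\mu-N\rho$ is a sum of independent centred terms, so $\E U=\E[m_1^2]T$. The Poincar\'e inequality gives $U\lesssim N^2$, and both squared Wasserstein distances have second moment $O(N^2)$. By \eqref{regular} we may therefore discard $\Reg^c$.

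On $\Reg$, let $(\lambda_0,\lambda_1)$ be either $(\bar\mu,N\rho)$ or $(N\rho,\bar\mu)$. Define
$$u:=\frac{\lambda_1-\lambda_0}{N\rho},\qquad t_0:=N^{-2},\qquad f:=\int_{t_0}^\infty P_tu\,dt,\qquad\varepsilon:=h\tau.$$
Then $-\mathcal Lf=P_{t_0}u$. By \eqref{smoothing}, $\|\nabla f\|_\infty\lesssim h$ and $\|\nabla^2f\|_\infty\lesssim\varepsilon$. The spectral theorem gives
\begin{equation}\label{spectral}
\begin{gathered}
N\int|\nabla f|^2d\rho\le U,\qquad\Big|\int f\,d(\lambda_1-\lambda_0)-U\Big|\le\frac1N,\\
\|N(u-P_{t_0}u)\rho\|_{N\rho}^2\le\frac1N.
\end{gathered}
\end{equation}

For $0\le t\le1$, the map $S_t:=\mathrm{id}+t\nabla f$ is a diffeomorphism of the domain. On the square this is seen by extending $f$ by reflection. Let $v_t$ be the density of $(S_t)_\#\lambda_0$ with respect to $N\rho$. By change of variables, $v_t(y)=1+O(\varepsilon)$ for $|y|\le\tau$, and $v_t(y)\lesssim e^{|y|}$ everywhere. For a test function $g$,
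\begin{align*}
\int g\,d((S_1)_\#\lambda_0-\lambda_1)={}&N\int_0^1\!\!\int\nabla g\cdot\big(v_t\,\nabla f\circ S_t^{-1}-\nabla f\big)d\rho\,dt\\
&+N\int g\,(P_{t_0}u-u)\,d\rho.
\end{align*}
The Hessian bound implies $|\nabla f\circ S_t^{-1}-\nabla f|\lesssim\varepsilon|\nabla f|$. Moreover $N\int_{|y|>\tau}e^{2|y|}d\rho\le1/N\le\varepsilon^2$. Lemma \ref{peyre} and \eqref{spectral} therefore give
\begin{equation}\label{miss}
W_2^2((S_1)_\#\lambda_0,\lambda_1)\lesssim\varepsilon^2(1+U).
\end{equation}

Let $\pi$ be an optimal plan between $\mu$ and $\lambda_0$. By Taylor's formula,
$$|x-S_1(y)|^2\le(1+C\varepsilon)|x-y|^2+2(f(y)-f(x))+|\nabla f(y)|^2.$$
Integration against $\pi$ bounds $W_2^2(\mu,(S_1)_\#\lambda_0)$ from above. The triangle and Young inequalities bound the same quantity from below by $(1-\varepsilon)W_2^2(\mu,\lambda_1)-\varepsilon^{-1}W_2^2((S_1)_\#\lambda_0,\lambda_1)$. Using \eqref{spectral} and \eqref{miss}, we find
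$$(1-\varepsilon)W_2^2(\mu,\lambda_1)\le(1+C\varepsilon)W_2^2(\mu,\lambda_0)+2\int f\,d(\lambda_0-\mu)+U+C\varepsilon(1+U).$$

Now condition on the weights and on the cell of each point. This fixes $f$, and $\mu$ has conditional mean $\bar\mu$. The term $2\int f\,d(\lambda_0-\mu)$ has conditional mean $0$ if $\lambda_0=\bar\mu$, and $-2U+O(1/N)$ if $\lambda_0=N\rho$. The first choice gives the upper bound on $\E W_2^2(\mu,N\rho)$, and the second gives the lower bound.
\end{proof}

To compute $T$ we introduce
$$H(x):=\lim_{\varepsilon\to0}\Big(\int_\varepsilon^\infty(k_t(x,x)-\rho(x))\,dt+\frac{\log\varepsilon}{4\pi}\Big)$$
and the constant
$$c_0:=\frac{\log4-\gamma}{4\pi}-\frac1{2\pi}\int_{[0,1]^2}\int_{[0,1]^2}\log|x-y|\,dx\,dy.$$

\begin{lemma}\label{green}
(i) For the grid of side $r\le1/2$ on the unit square,
$$T=\frac1{2\pi}\log\frac1r+c_0+H_\square+O(r\log(1/r)).$$
(ii) For the Gaussian density, if $|x|^2\lesssim\tau$ and $d:=|x-y|\le1/\tau$, then
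$$\int_0^\infty(k_t(x,y)-\rho(y))\,dt=\frac1{2\pi}\log\frac1d+\frac{\log4-\gamma}{4\pi}+H(x)+O(\tau d\log(1/d)).$$
The function $H$ is radial and locally bounded, and for $s=|x|^2/2\ge1$,
\begin{equation}\label{H}
4\pi H(x)=\log2-\gamma-\log s+\frac2s+O(s^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
In both cases write $\int_0^\infty(k_t(x,y)-\rho(y))dt=g_0(d)+g_1(x,y)$, where
$$g_0(d):=\int_0^1\frac{e^{-d^2/(4t)}}{4\pi t}dt=\frac1{2\pi}\log\frac1d+\frac{\log4-\gamma}{4\pi}+O(d^2).$$
Then $g_1(x,x)=H(x)$.

(i) Let $d_\partial:=\operatorname{dist}(x,\partial[0,1]^2)+\operatorname{dist}(y,\partial[0,1]^2)$. Every reflected image of $y$, other than $y$ itself, is at distance at least $d_\partial$ from $x$. Hence $|g_1|\lesssim1+|\log d_\partial|$ and $|\nabla_yg_1|\lesssim1/d_\partial$. We use the first bound on the cells touching the boundary and the second on the other cells. Replacing $g_1(x,y)$ by $H(x)$ in \eqref{tQ} then changes $T$ by $O(r\log(1/r))$. Finally $\int H\,dx=H_\square$ by monotone convergence, since $k_t(x,x)\ge1/(4\pi t)$.

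(ii) Mehler's formula can be written as
$$k_t(x,x)=\frac{e^{-s\tanh(t/2)}}{2\pi(1-e^{-2t})},\qquad\frac{k_t(x,y)}{k_t(x,x)}=\exp\Big(-\frac{d^2}{4\sinh t}-\frac{|y|^2-|x|^2}{2(1+e^{-t})}\Big).$$
For $t\le1$ the ratio is $e^{-d^2/(4t)}(1+O(\tau d))$, while $k_t(x,x)\lesssim1/t$ and $k_t(x,x)=1/(4\pi t)+O(\tau)$. For $t\ge1$ we have $|\nabla_y(k_t(x,y)-\rho(y))|\lesssim\tau e^{-t}$. Integration in $t$ gives $g_1(x,y)-g_1(x,x)=O(\tau d\log(1/d))$.

The substitution $v=\tanh(t/2)$ in the definition of $H$ gives
$$4\pi H=\log2-\gamma-\log s-\int_1^\infty\frac{e^{-sv}}vdv+2\int_0^1\frac{e^{-sv}-e^{-s}}{1-v}dv-2e^{-s}\log2.$$
This is bounded near $s=0$. For large $s$ the last integral is $1/s+O(s^{-2})$, which proves \eqref{H}.
\end{proof}

From now on $\rho$ is Gaussian, \eqref{range} holds, and the partition is the one constructed above. We compute the two terms of Proposition \ref{additive} in turn.

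\begin{proposition}\label{trace}
We have
$$T=\int_{|x|<R}\Big(\frac1{2\pi}\log\frac1{bh}+c_0+H(x)\Big)dx+c(\tau)+O(1/\omega).$$
\end{proposition}

\begin{proof}
A bulk or collar cell is an image of the unit square with scale $r$ and distortion $\varepsilon$. Here $(r,\varepsilon)=(bh,\tau^{-8})$ in the bulk and $(r,\varepsilon)=(h/R,w/\tau)$ in the collar. On such a cell $\rho_Q=(1+O(\varepsilon))/|Q|$ and $H=O(\log\tau)$. By Lemma \ref{green},
$$t_Q=\int_Q\Big(\frac1{2\pi}\log\frac1r+c_0+H(x)+O(\varepsilon\log\tau)\Big)dx.$$
The bulk has area $O(\tau)$, and the central disc contributes $O(\tau^{-3})$ both to $T$ and to the integral in the statement. So these cells produce that integral, up to $O(\tau^{-3})$.

The collar has area exactly $2\pi D$. On it, \eqref{H} gives
$$H+\frac1{2\pi}\log R=\frac{\log4-\gamma}{4\pi}+O(D/\tau).$$
Its contribution is therefore $c(\tau)+O(w(\log\tau)^2/\tau)$.

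It remains to bound $t_Q$ for an outer cell. Let $R_1:=\sqrt{2(s_0+D)}$, and let $n$ be the unit vector bisecting $Q$. The opening of $Q$ is $O(\omega/\tau)$, so $x\cdot n\ge R_1-1/R_1$ on $Q$. Let $X$ have law $\rho_Q$, and put $X_t:=e^{-t}X+\sqrt{1-e^{-2t}}\,G$ with $G$ an independent standard Gaussian vector. The variable $R_1(|X|-R_1)$ is dominated by a standard exponential variable. Hence
$$\int P_t\one_Q\,d\rho_Q\lesssim\E\,e^{R_1(X_t\cdot n-R_1)/2}\lesssim e^{-(1-e^{-t})R_1^2/4}.$$
We use this bound for $t\le1$. By the spectral gap, for $t\ge1$ the integrand in \eqref{tQ} is at most $e^{-(t-1)}$ times its value at $t=1$. Thus $0\le t_Q\lesssim1/\tau$. There are $O(\tau/\omega)$ outer cells, so together they contribute $O(1/\omega)$.
\end{proof}

\begin{proposition}\label{local}
We have
$$\E W_2^2(\mu,\bar\mu)=\int_{|x|<R}\Big(\frac a{4\pi}\log(N\rho)+\beta_a-\frac a{2\pi}\log\frac1{bh}-ac_0\Big)dx+c(\tau)+O(1/\omega).$$
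Moreover $\E W_2^2(\mu,\bar\mu)\lesssim\tau^2$.
\end{proposition}

\begin{proof}
\emph{Cut-off.} Let $\rho'$ be $\rho$ conditioned on the disc $\Omega:=\{s\le s_0+\omega\}$. Resample from $\rho'$ the points lying outside $\Omega$. This produces a weighted sample $\mu'$ from $\rho'$, and we put $\bar\mu':=\sum_Q\mu'(Q)\rho'_Q$. Comparing the measures point by point, we get
$$\E W_2^2(\mu,\mu')+\E W_2^2(\bar\mu,\bar\mu')\lesssim N\int_{\Omega^c}|x|^2d\rho\lesssim\tau^{302}e^{-\omega}\le\tau^{-100}.$$
By the triangle inequality it is enough to prove both statements for $\mu'$ and $\bar\mu'$.

We apply \eqref{sandwich} in $\Omega$. The outer arc of an edge block is not part of its relative boundary, so the reservoirs of Section \ref{sec:models} are suitable. The number $k$ of points in a bulk or edge block is within a factor $2$ of its mean, except with probability at most $e^{-\tau^2}$. This exceptional event is negligible, and outside it Theorem \ref{boundary} applies.

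\emph{The centre.} The conditional law on the central disc is an $O(\tau^{-2})$-Lipschitz image of the uniform law on the unit square. Its expected cost is $O(\tau^{-3})$.

\emph{The bulk.} Take $\delta=1/100$ in \eqref{square}, as allowed by the Appendix. Then $k^{-\delta}\le\tau^{-2}$. By \eqref{square}, Proposition \ref{additive} on the square, and Lemma \ref{green}(i), the expected value of $W_2^2$ in model (S) with $k$ points is
$$\frac a{4\pi}\log k+\beta_a-\frac a{2\pi}\log\frac1h-ac_0+O(\tau^{-2}).$$
By Theorem \ref{boundary} the same holds for $Wb_2^2$. For a bulk block $\Lambda$ and any $x\in\Lambda$, we have
$$|\Lambda|=b^2(1+O(\tau^{-8})),\qquad\E k=N\rho(x)b^2(1+O(\tau^{-8})).$$
We map the model onto $\Lambda$ and average over $k$. Both expected costs on $\Lambda$ become
$$\int_\Lambda\Big(\frac a{4\pi}\log(N\rho)+\beta_a-\frac a{2\pi}\log\frac1{bh}-ac_0+O(\tau^{-2})\Big)dx.$$
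The errors add up to $O(1/\tau)$, and extending the integral to the central disc changes it by $O(\tau^{-3})$.

\emph{The edge.} In an edge block $k$ is binomial with mean $m(1+O(1/N))$, where $m:=w\tau^{300}(1-e^{-\omega})$. Its law is within $O(m/N)$ in total variation of the Poisson law with mean $m$. Both $m$ and model (E) depend only on $\tau$, and $N\ge e^{\tau/4}$. By Theorem \ref{boundary}, there is thus a number $V(\tau)=O(\omega^{12})$, independent of $N$, such that both expected model costs, averaged over $k$, equal $V(\tau)+O(\omega^8)$.

By \eqref{s0}, the $J$ edge blocks therefore contribute
$$\frac J{R^2}\Big(1+O\Big(\frac w\tau\Big)\Big)\big(V(\tau)+O(\omega^8)\big)=\frac{2\pi}wV(\tau)+O\Big(\frac{\omega^{12}}\tau+\frac1\omega\Big)$$
to each side of \eqref{sandwich}. This is $c(\tau)+O(1/\omega)$, and it is $O(\omega^3)$. Adding the three contributions proves both statements.
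\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{range}. The proof of Proposition \ref{trace} shows that $T\lesssim\tau\log\tau$, so the error in Proposition \ref{additive} is $O(\tau^{-18})$. When we insert Propositions \ref{trace} and \ref{local}, the terms containing $bh$ and $c_0$ cancel:
$$\C_a(N)=\int_{|x|<R}\Big(\frac a{4\pi}\log(N\rho)+aH+\beta_a\Big)dx+c(\tau)+O(1/\omega).$$
We have $\log(N\rho)=\ell-s-\log(2\pi)$. By \eqref{H} and \eqref{kappa}, the integral equals
$$\frac a2\int_0^{s_0}(\ell-s-\log s)\,ds+\Big(\kappa_a-\frac a2\Big)s_0+a\log s_0+\mathrm{const}+O(1/\tau).$$
Since $\ell-s_0=O(\log\tau)$, we have $\log s_0=\log\ell+O(\log\tau/\tau)$ and
\begin{align*}
\int_0^{s_0}(\ell-s-\log s)\,ds&=Ls_0-\frac{s_0^2}2+s_0\log\frac\ell{s_0}+s_0\\
&=\frac{L^2}2-\frac{(L-s_0)^2}2+L+\log\ell+O\Big(\frac{(\log\tau)^2}\tau\Big).
\end{align*}
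By \eqref{s0}, both $L-s_0$ and its square are of the form $c(\tau)+O(1/\omega)$. Hence, uniformly for $\tau/4\le\log N\le\tau$,
\begin{equation}\label{cauchy}
\C_a(N)-\frac a4L^2-\kappa_aL-\frac{3a}2\log\log N=c(\tau)+O(\tau^{-1/20}).
\end{equation}
Take $\tau=2^j$. Consecutive ranges of $N$ overlap, so the numbers in \eqref{cauchy} satisfy $|c(2^{j+1})-c(2^j)|\lesssim2^{-j/20}$. They converge to some $c_a\in\R$, with $|c(2^j)-c_a|\lesssim2^{-j/20}$. The ranges cover all large $N$, and the theorem follows.
\end{proof}

\section{Appendix}

Expansion \eqref{square} is due to Xu \cite{Xu}. We derive it here from Theorem \ref{boundary}, Proposition \ref{additive} and Lemma \ref{green}(i), none of which uses it. Theorem \ref{averaging} is then the only result of \cite{Xu} on which our proof depends, and it is needed only for $a=2$.

\begin{lemma}
Expansion \eqref{square} holds with $\delta=1/100$.
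\end{lemma}

\begin{proof}
Put $A(n):=\C_a^\square(n)-\frac a{4\pi}\log n$. For large $n$, let $\tau:=\lfloor n^{1/200}\rfloor$ and take $n\tau^{20}\le N\le n\tau^{60}$. Let $K$ be an integer with $|K-\sqrt{N/n}|\le2$. Divide the square into $K^2$ blocks, each a rescaled copy of model (S). The resulting partition is admissible.

Apply Proposition \ref{additive} and Lemma \ref{green}(i) to the whole square and to each block, and use \eqref{sandwich} together with Theorem \ref{boundary}. This gives
$$\C_a^\square(N)=\E\,\C_a^\square(k)+\frac a{2\pi}\log K+O(\tau^{-3}),\qquad k\sim\mathrm{Bin}(N,K^{-2}).$$

The ratio $\C_a^\square(k)/k$ is nonincreasing. Indeed, an empirical measure is the average of those of its subsamples of a given size, and $W_2^2$ is jointly convex.

For $K=\lfloor\sqrt{N/n}\rfloor-1$, the mean of $k$ is at least $n(1+\tau^{-30})$. By Chernoff's bound, $n\le k\le n(1+C\tau^{-10})$ outside a negligible event. Hence $\E\,\C_a^\square(k)\le\C_a^\square(n)+O(\tau^{-9})$. The choice $K=\lceil\sqrt{N/n}\rceil+1$ gives the reverse inequality in the same way. In both cases $2\log K=\log(N/n)+O(\tau^{-10})$, so
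$$|A(N)-A(n)|\lesssim n^{-3/200}\qquad\text{for }n\tau^{20}\le N\le n\tau^{60}.$$
For $n=2^j$, consecutive ranges overlap and cover all large $N$. Thus $A$ converges. Since $N\le n^{1.3}$, the rate is $O(N^{-3/260})$, and $3/260>1/100$. The limit is $\beta_a+aH_\square$ by the definition of $\beta_a$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKT} M. Ajtai, J. Koml\'os, G. Tusn\'ady, On optimal matchings, \emph{Combinatorica} 4 (1984), 259--264.
\bibitem{AG} L. Ambrosio, F. Glaudo, Finer estimates on the 2-dimensional matching problem, \emph{J. \'Ec. polytech. Math.} 6 (2019), 737--765.
\bibitem{AGT} L. Ambrosio, M. Goldman, D. Trevisan, On the quadratic random matching problem in two-dimensional domains, \emph{Electron. J. Probab.} 27 (2022), no. 54.
\bibitem{AST} L. Ambrosio, F. Stra, D. Trevisan, A PDE approach to a 2-dimensional matching problem, \emph{Probab. Theory Related Fields} 173 (2019), 433--477.
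\bibitem{AGGT} V. Armegioiu, M. Goldman, F. Grotto, D. Trevisan, Exact asymptotics for the 2D Euclidean random matching problem, arXiv:2609.08717.
\bibitem{BC} D. Benedetto, E. Caglioti, Euclidean random matching in 2D for non-constant densities, \emph{J. Stat. Phys.} 181 (2020), 854--869.
\bibitem{BCCDSS} D. Benedetto, E. Caglioti, S. Caracciolo, M. D'Achille, G. Sicuro, A. Sportiello, Random assignment problems on 2d manifolds, arXiv:2008.01462.
\bibitem{BF} P. Berthet, J.-C. Fort, Exact rate of convergence of the expected $W_2$ distance between the empirical and true Gaussian distribution, \emph{Electron. J. Probab.} 25 (2020).
\bibitem{CGPT} E. Caglioti, M. Goldman, F. Pieroni, D. Trevisan, Subadditivity and optimal matching of unbounded samples, arXiv:2407.06352.
\bibitem{CP} E. Caglioti, F. Pieroni, Random matching in 2D with exponent 2 for gaussian densities, arXiv:2302.02602.
\bibitem{CLPS} S. Caracciolo, C. Lucibello, G. Parisi, G. Sicuro, Scaling hypothesis for the Euclidean bipartite matching problem, \emph{Phys. Rev. E} 90 (2014), 012118.
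\bibitem{FG} A. Figalli, N. Gigli, A new transportation distance between non-negative measures, with applications to gradients flows with Dirichlet boundary conditions, \emph{J. Math. Pures Appl.} 94 (2010), 107--130.
\bibitem{GHO} M. Goldman, M. Huesmann, F. Otto, Almost sharp rates of convergence for the average cost and displacement in the optimal matching problem, arXiv:2312.07995.
\bibitem{HGT} M. Huesmann, M. Goldman, D. Trevisan, Asymptotics for random quadratic transportation costs, preprint, 2024.
\bibitem{Le} M. Ledoux, On optimal matching of Gaussian samples, \emph{Zap. Nauchn. Sem. POMI} 457 (2017), 226--264.
\bibitem{Pe} R. Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance, \emph{ESAIM Control Optim. Calc. Var.} 24 (2018), 1489--1501.
\bibitem{Ta} M. Talagrand, Scaling and non-standard matching theorems, \emph{C. R. Math. Acad. Sci. Paris} 356 (2018), 692--695.
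\bibitem{Xu} Y. Xu, Random matching between distinct distributions in two dimensions, arXiv:2610.40509.
\end{thebibliography}

\end{document}
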